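\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ch}{Ch}

\title{The exact chamber structure of tropical Jucys covers}
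\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hahn and Lewa\'nski split (strictly) monotone double Hurwitz numbers into $\lambda$-invariants, and proved that these are polynomial on the chambers of the resonance arrangement. In this paper, we determine which resonance hyperplanes are true walls, for every genus and every $\lambda$. We prove that two chambers in the same orthant carry the same polynomial if and only if no such wall separates them. Moreover, once the genus exceeds a polynomial bound, we find all linear relations between the chamber polynomials of (strictly) monotone and of classical double Hurwitz numbers in an orthant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Double Hurwitz numbers count genus $g$ covers of the projective line with prescribed ramification over $0$ and $\infty$ and simple ramification elsewhere. The two profiles may be recorded in a single vector $x\in\Z^n$ with sum zero. Goulden, Jackson and Vakil proved that the count is piecewise polynomial in $x$ \cite{GJV}. It is polynomial on each chamber of the \emph{resonance arrangement}, which consists of the hyperplanes $\sum_{i\in I}x_i=0$. The difference between the polynomials of adjacent chambers was computed in genus $0$ by Shadrin, Shapiro and Vainshtein \cite{SSV}. In arbitrary genus it was computed by Cavalieri, Johnson and Markwig via tropical geometry \cite{CJM}, and by Johnson via the Fock space \cite{Joh}. Shadrin, Spitz and Zvonkine extended the latter approach to completed cycles \cite{SSZ}.

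\subsection{(Strictly) monotone double Hurwitz numbers}
Monotone Hurwitz numbers arise in the expansion of the HCIZ integral \cite{GGN14}. Their piecewise polynomiality is due to Goulden, Guay-Paquet and Novak \cite{GGN16}. Hahn, Kramer and Lewa\'nski treated the strictly monotone case, and found wall-crossing formulae for refined generating series \cite{HKL}.

Using their tropical correspondence theorem \cite{HL1}, Hahn and Lewa\'nski wrote both counts as sums of \emph{$\lambda$-invariants}, indexed by the partitions $\lambda$ of $2g-2+n$. They proved that each $\lambda$-invariant is a polynomial of degree at most $4g-3+n$ on each resonance chamber, and expressed its wall-crossing as an alternating sum of triple products \cite[Theorems 3.3 and 3.6]{HL2}. These results were recently extended to weighted Hurwitz numbers by Hahn, O'Callaghan and Wahl \cite{HOW}, and the method was adapted to leaky Hurwitz numbers by Hahn and Kramer \cite{HK}.

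These theorems say where the polynomial \emph{may} change. To our knowledge, it was not known where a $\lambda$-invariant \emph{does} change, whether distant chambers can share a polynomial, or which linear relations hold between the polynomials.

\subsection{Results}
In Theorem~\ref{thm:walls}, we show that the polynomial of the $\lambda$-invariant changes across the hyperplane $\sum_{i\in I}x_i=0$ if and only if some non-empty proper subcollection of the parts of $\lambda$ has its sum in the interval
\[
\bigl[\,|I|-1,\ |I|-1+2g\,\bigr].
\]
This replaces the resonance arrangement in \cite[Theorem 3.3]{HL2} by the smallest possible arrangement, for all $g$ and $\lambda$. Theorem~\ref{thm:distinct} is the global counterpart: once the signs of the $x_i$ are fixed, different chambers of this smaller arrangement carry different polynomials. For the (strictly) monotone double Hurwitz numbers of positive genus, the linear term of the polynomial already determines the resonance chamber (Corollary~\ref{cor:monotone}). As a complement, Theorem~\ref{thm:degrees} lists the degrees that occur. Finally, Theorem~\ref{thm:relations} shows that in large genus all linear relations between the chamber polynomials of monotone, strictly monotone or classical double Hurwitz numbers in an orthant follow from four-term relations. It also gives the dimension of their span.

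The main step is to prove that the term of \emph{lowest} degree in a wall-crossing has a definite sign, even when it is evaluated far from the chambers involved. Wall-crossings along a straight line can then not cancel. This last argument is modelled on Chow's theorem on threshold functions \cite{Chow}. Positive tree formulae for the classical numbers in genus $0$ were found earlier by Duchi, Poulalhon and Schaeffer \cite{DPS}.

\subsection{Structure of this paper}
Section~\ref{sec:prelim} fixes notation and recalls the $\lambda$-invariants. The results on walls and degrees are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:relations} treats the linear relations.

\section{Preliminaries}\label{sec:prelim}
Throughout, we fix $g\ge0$ and $n\ge3$ and put $b=2g-2+n$. We write $[n]=\{1,\dots,n\}$. For a vector $y$ and a set $I$ of indices, $y_I$ is the sum $\sum_{i\in I}y_i$ and $y|_I$ is the restricted vector. We also put $\zeta(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\zeta(z)/z$.

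\subsection{Hurwitz numbers}
Let $x\in(\Z\setminus\{0\})^n$ have sum zero, and let $d$ be the sum of its positive entries. Consider tuples $(\sigma_1,\tau_1,\dots,\tau_b,\sigma_2)$ generating a transitive subgroup of $S_d$, with $\sigma_2=\tau_b\cdots\tau_1\sigma_1$ and $\tau_j=(r_j\,s_j)$, $r_j<s_j$. The cycles of $\sigma_1$ (resp.\ $\sigma_2$) are labelled by the indices $i$ with $x_i>0$ (resp.\ $x_i<0$), and the cycle labelled $i$ has length $|x_i|$. The \emph{monotone double Hurwitz number} $h^{\le}_{g;x}$ is $1/d!$ times the number of such tuples with $s_1\le\dots\le s_b$. Strict inequalities define the \emph{strictly monotone} number $h^<_{g;x}$. All counts in this paper are connected and have labelled ends.

\subsection{The Fock space}
We use the operators $\cE_m(z)$, $m\in\Z$, of Okounkov and Pandharipande on the charge zero Fock space \cite[Section 2]{OP}. They satisfy
\begin{equation}\label{eq:comm}
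[\cE_m(z),\cE_{m'}(z')]=\zeta(mz'-m'z)\,\cE_{m+m'}(z+z').
\end{equation}
The vacuum is annihilated by $\cE_m(z)$ for $m>0$, and by $\tilde\cE_0(z)=\cE_0(z)-1/\zeta(z)$. The operators $\tilde\cE_0(z)$ and $\cE_m(z)$, $m\ne0$, are regular at $z=0$, and we put $\alpha_m=\cE_m(0)$ for $m\neq0$.

Connected vacuum expectations are defined by
\[
\langle A_1\cdots A_r\rangle=\sum_{\pi}\prod_{S\in\pi}\Bigl\langle\prod_{i\in S}A_i\Bigr\rangle^{\!\circ},
\]
where $\pi$ runs over the set partitions of $[r]$ and the factors keep their order. For $r\ge2$, the following standard properties follow by induction. Exchanging two neighbouring factors changes $\langle A_1\cdots A_r\rangle^\circ$ by the connected expectation in which they are replaced by their commutator. Adding a scalar to a factor has no effect. If the vacuum is an eigenvector of $A_r$, the connected expectation vanishes.

\subsection{Tropical covers and $\lambda$-invariants}
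Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a partition of $b$. The letter $k$ will always denote its length. Consider the connected genus $g$ tropical covers of $\R$ with ends of weights $x$ and with one vertex over each of $k$ fixed points, such that the numbers $\lambda_v=\val(v)+2g(v)-2$ are the parts of $\lambda$ in some order. The \emph{$\lambda$-invariant} $h^\le_{g;x,\lambda}$ of \cite[Definition 3.1]{HL2} counts these covers $\pi$ with the weight
\[
\frac{1}{k!\,|\Aut\pi|}\prod_v m_v\prod_{e\text{ bounded}}\omega_e,
\qquad
m_v=(\lambda_v-1)!\,[z^{2g(v)}]\frac{\prod_{e\ni v}\cS(\omega_ez)}{\cS(z)^2},
\]
where $\omega_e$ is the weight of the edge $e$. The strictly monotone version is $h^<_{g;x,\lambda}=(-1)^{b-k}h^\le_{g;x,\lambda}$, so it needs no separate treatment.

The operator $\cP_r=(r-1)!\,[z^r]\,\tilde\cE_0(z)/\zeta(z)$ multiplies the basis vector of a Young diagram by $1/r$ times the $r$-th power sum of its contents. The correspondence theorem of \cite{HL1} is obtained by applying Wick's theorem to products of these operators. We use it in the following form.

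\begin{theorem}[{\cite{HL1}, see also \cite[Remark 3.2]{HL2}}]\label{thm:HL}
We have $h^\le_{g;x}=\sum_{\lambda\vdash b}h^\le_{g;x,\lambda}$ and $h^<_{g;x}=\sum_{\lambda\vdash b}h^<_{g;x,\lambda}$, where
\[
h^\le_{g;x,\lambda}=\frac1{|\Aut\lambda|\prod_i|x_i|}
\Bigl\langle\prod_{x_i>0}\alpha_{x_i}\prod_{a=1}^k\cP_{\lambda_a}\prod_{x_i<0}\alpha_{x_i}\Bigr\rangle^{\!\circ}.
\]
\end{theorem}

\section{Walls and chamber polynomials}\label{sec:results}
The resonance arrangement in $\{x\in\R^n\mid x_{[n]}=0\}$ consists of the hyperplanes $W_I=W_{I^c}=\{x_I=0\}$, for $\emptyset\ne I\subsetneq[n]$. A \emph{chamber} is always a chamber of this arrangement. The signs of the $x_i$ are constant on a chamber, so each chamber lies in one \emph{orthant}. We write $P^\lambda_\fc$ for the polynomial on $\{x_{[n]}=0\}$ which gives $h^\le_{g;x,\lambda}$ on the chamber $\fc$.

\begin{definition}
The hyperplane $W_I$ is a \emph{$\lambda$-wall} if there is a set $\emptyset\ne K\subsetneq[k]$ with
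\begin{equation}\label{eq:criterion}
\lambda_K\ge|I|-1\qquad\text{and}\qquad\lambda_{K^c}\ge|I^c|-1.
\end{equation}
These two inequalities are equivalent to $|I|-1\le\lambda_K\le|I|-1+2g$.
\end{definition}

\subsection{Results}
We begin with adjacent chambers.

\begin{theorem}\label{thm:walls}
Let $\lambda$ be a partition of $2g-2+n$, and let $\fc_1,\fc_2$ be any two chambers adjacent along $W_I$. Then $P^\lambda_{\fc_1}\ne P^\lambda_{\fc_2}$ if and only if $W_I$ is a $\lambda$-wall. In this case $P^\lambda_{\fc_2}-P^\lambda_{\fc_1}$ is divisible by $x_I$ but not by $x_I^2$.
\end{theorem}

Thus $h^\le_{g;x,\lambda}$ is polynomial on each component of the complement of the $\lambda$-walls, and no facet of a $\lambda$-wall can be omitted. The next theorem compares chambers at any distance from each other.

\begin{theorem}\label{thm:distinct}
Let $\lambda$ be a partition of $2g-2+n$, and let $\fc,\fc'$ be chambers in the same orthant. Then $P^\lambda_\fc=P^\lambda_{\fc'}$ if and only if no $\lambda$-wall separates $\fc$ from $\fc'$.
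\end{theorem}

For the Hurwitz numbers themselves, we do not need to fix the orthant.

\begin{corollary}\label{cor:monotone}
Consider either $h^\le_{g;x}$ or $h^<_{g;x}$. If $g\ge1$, the polynomials of any two distinct chambers have distinct linear terms. If $g=0$, the same holds unless the two chambers are separated only by coordinate hyperplanes, in which case their polynomials are equal.
\end{corollary}

The last statement of this section is the analogue for $\lambda$-invariants of the strong piecewise polynomiality of \cite{Joh,SSZ}. The upper bound on the degree is implicit in the proof of \cite[Theorem 3.3]{HL2}.

\begin{theorem}\label{thm:degrees}
For every chamber $\fc$, the non-zero homogeneous components of $P^\lambda_\fc$ have exactly the degrees $k-1+2j$, for $0\le j\le g$. The component of degree $k-1+2j$ has sign $(-1)^{g-j}$ at every point of $\fc$. In particular, the degree $4g-3+n$ is attained only for $\lambda=(1^b)$.
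\end{theorem}

\begin{example}
Let $g=0$, $n\ge5$ and $\lambda=(n-3,1)$. The $\lambda$-walls are the $\binom n2$ hyperplanes $x_i+x_j=0$, out of $2^{n-1}-1$ resonance hyperplanes. For $g=1$, $n=3$ and $\lambda=(2,1)$, all three coordinate hyperplanes are $\lambda$-walls. In this case a direct count of tropical covers gives $h^\le_{1;x,\lambda}=\frac1{12}\sum_i|x_i|(x_i^2-1)$.
\end{example}

\begin{remark}
The hypothesis on the orthant cannot be dropped from Theorem~\ref{thm:distinct}. Reflecting covers shows that $h^\le_{g;-x,\lambda}=h^\le_{g;x,\lambda}$. Hence $P^\lambda_{-\fc}=P^\lambda_\fc$ whenever $k$ is odd, by Theorem~\ref{thm:degrees}. We do not know whether a single $\lambda$-invariant can have coincidences between different orthants other than those forced by this symmetry and by Theorem~\ref{thm:walls}.
\end{remark}

\section{Proofs of the results on walls and degrees}\label{sec:proofs}
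In Subsection~\ref{sec:setup}, we express connected vacuum expectations as sums over graphs. We apply this to the polynomials $P^\lambda_\fc$ in Subsection~\ref{sec:poly}. Subsection~\ref{sec:wall} contains the proofs of Theorems~\ref{thm:walls} and~\ref{thm:distinct} and of Corollary~\ref{cor:monotone}. Theorem~\ref{thm:degrees} is proved in Subsection~\ref{sec:deg}.

\subsection{Formal set-up}\label{sec:setup}
Let $V$ be a finite, non-empty, totally ordered set, and let $(\delta_v)$ be the standard basis of $\R^V$. A \emph{graph} $\Gamma$ on $V$ is a set of arrows $u\to v$ with $u<v$. Let $C(\Gamma)$ be the closed convex cone spanned by the corresponding vectors $\delta_u-\delta_v$. A vector $\theta\in\R^V$ is \emph{generic} if $\theta_V=0$ and $\theta_S\ne0$ for all $\emptyset\ne S\subsetneq V$.

\begin{definition}
Let $\theta$ be generic. A graph $\Gamma$ is \emph{$\theta$-admissible} if $\theta\in C(\Gamma)$, that is, if $\Gamma$ carries a non-negative flow with net outflow $\theta_v$ at each vertex $v$. For a skew-symmetric matrix $(\kappa_{uv})$ of power series without constant term, we put
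\[
\Phi_\theta(V)=\prod_{u<v}e^{-\kappa_{uv}/2}\sum_{\Gamma\ \theta\text{-admissible}}\ \prod_{(u\to v)\in\Gamma}\bigl(e^{\kappa_{uv}}-1\bigr).
\]
\end{definition}

An admissible graph connects all of $V$, since $\theta$ is generic. For connected $\Gamma$, the linear span of a facet of $C(\Gamma)$ is spanned by the arrows of a forest with two components, so it is a hyperplane $\theta_S=0$. Hence $\Phi_\theta(V)$ depends only on the chamber of $\theta$.

Sums of this kind are familiar as Poincar\'e polynomials of moduli spaces of abelian quiver representations, and the next lemma is the primitive wall-crossing formula of that theory; see \cite{MR} and the references there. We include the short proof.

\begin{lemma}\label{lem:jump}
Let $\theta^0$ have sum zero and lie on the hyperplane $\theta_S=0$, but on no other resonance hyperplane. Let $\theta^\pm$ be nearby generic vectors with $\pm\theta^\pm_S>0$. Then
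\[
\Phi_{\theta^+}(V)-\Phi_{\theta^-}(V)=\zeta\Bigl(\sum_{u\in S,\,v\notin S}\kappa_{uv}\Bigr)\,\Phi_{\theta^0|_S}(S)\,\Phi_{\theta^0|_{S^c}}(S^c).
\]
\end{lemma}

\begin{proof}
A graph $\Gamma$ is admissible for exactly one of $\theta^\pm$ if and only if it is connected and $\theta^0$ lies on a facet of $C(\Gamma)$. Such a facet spans the hyperplane $\theta_S=0$. So the condition means that the restrictions of $\Gamma$ to $S$ and $S^c$ are admissible for the restrictions of $\theta^0$, that $\Gamma$ has arrows between $S$ and $S^c$, and that these arrows all point the same way. The graph is $\theta^+$-admissible if they leave $S$, and $\theta^-$-admissible if they enter $S$.

Let $A$ (resp.\ $A'$) be the sum of $\kappa_{uv}$ over all possible arrows $u\to v$ leaving (resp.\ entering) $S$. The arrows between $S$ and $S^c$ contribute the factor
\[
e^{-(A+A')/2}\bigl((e^A-1)-(e^{A'}-1)\bigr)=\zeta(A-A').\qedhere
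\]
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $u<v$ be consecutive in $V$. Let $V'$ be obtained by exchanging them, and $V''$ by merging them into a vertex $w$ with $\theta_w=\theta_u+\theta_v$ and $\kappa_{tw}=\kappa_{tu}+\kappa_{tv}$. Then
\[
\Phi_\theta(V)-\Phi_\theta(V')=\zeta(\kappa_{uv})\,\Phi_\theta(V'').
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a graph with no arrow between $u$ and $v$. It is a graph on both $V$ and $V'$. Consider the interval $J=\{\tau\in\R\mid\theta-\tau(\delta_u-\delta_v)\in C(\Gamma)\}$. Let $s_0,s_+,s_-\in\{0,1\}$ record whether $J$ meets $\{0\}$, $[0,\infty)$ and $(-\infty,0]$. They record equally whether $\Gamma$, $\Gamma\cup\{u\to v\}$ and $\Gamma\cup\{v\to u\}$ are admissible. Put $\kappa=\kappa_{uv}$. Apart from the common factors coming from the other pairs of vertices, these graphs contribute
\[
e^{-\kappa/2}\bigl(s_0+(e^\kappa-1)s_+\bigr)-e^{\kappa/2}\bigl(s_0+(e^{-\kappa}-1)s_-\bigr)=\zeta(\kappa)(s_++s_--s_0)
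\]
to the left-hand side. As $J$ is an interval, $s_++s_--s_0$ is $1$ if $J\ne\emptyset$ and $0$ otherwise. Moreover, $J\neq\emptyset$ if and only if the image of $\Gamma$ on $V''$ is admissible. We conclude by summing over all $\Gamma$ with a given image, using $(X-1)+(Y-1)+(X-1)(Y-1)=XY-1$.
\end{proof}

We call a generic vector $\theta$ \emph{compatible} with $m\in\R^V$ if $m_S>0$ implies $\theta_S>0$ for all $S\subset V$. This property is preserved when two vertices are merged. The following proposition solves the commutation recursion of \cite{OP,Joh} in closed form.

\begin{proposition}\label{prop:corr}
Let $m\in\Z^V$ have sum zero, let $\theta$ be compatible with $m$, and put $\kappa_{uv}=m_uz_v-m_vz_u$. Then
\[
\zeta(z_V)\Bigl\langle\prod_{v\in V}\cE_{m_v}(z_v)\Bigr\rangle^{\!\circ}=\Phi_\theta(V).
\]
\end{proposition}

\begin{proof}
We use induction on $|V|$. Both sides equal $1$ if $|V|=1$, so let $|V|\ge2$. If $m=0$, both sides vanish. Otherwise, choose $u$ with $m_u>0$ and move it step by step to the last position. By \eqref{eq:comm}, Lemma~\ref{lem:exchange} and induction, each step changes both sides by the same amount. At the end, the left-hand side is zero because $\cE_{m_u}(z_u)$ annihilates the vacuum. The right-hand side is zero because $\theta_u>0$ and no arrow leaves $u$.
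\end{proof}

\subsection{Polynomials and trees}\label{sec:poly}
Fix a sign vector $\epsilon\in\{\pm1\}^n$. We regard the $x_i$ as variables and put $\xi_i=\epsilon_ix_i$. For $I\subset[n]$, let $I^\pm=\{i\in I\mid\epsilon_i=\pm1\}$. Given $\emptyset\ne I\subset[n]$ and $K\subset[k]$, form the disjoint union
\[
V=I^+\sqcup K\sqcup I^-,
\]
in this order. We attach the pair $(m_v,z_v)=(x_i,0)$ to $i\in I$ and the pair $(0,z_a)$ to $a\in K$, and define $\kappa$ as in Proposition~\ref{prop:corr}. Then
\[
\kappa_{ia}=\xi_iz_a\quad(i\in I^+,\ a\in K),\qquad \kappa_{aj}=\xi_jz_a\quad(a\in K,\ j\in I^-),
\]
and $\kappa$ vanishes on all other arrows. So only graphs made of arrows $I^+\to K$ and $K\to I^-$ contribute to $\Phi_\theta(V)$, and we consider only these.

Let $y\in\R^I$ be generic; for $|I|=1$ this means $y=0$. A \emph{lift} of $y$ is a vector $\theta\in\R^V$ with sum zero which is close to $(y,0)$ and has negative entries on $K$. All lifts are generic and lie in one chamber. We put
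\[
N^\epsilon_{y,K}=\Phi_\theta(V),\qquad M^\epsilon_{y,K}=N^\epsilon_{y,K}\Big/\prod_{i\in I}\xi_i .
\]
If $\epsilon_iy_i<0$ for some $i$, no graph is admissible and $N^\epsilon_{y,K}=0$. Moreover, $N^\epsilon_{y,\emptyset}$ equals $1$ if $|I|=1$, and $0$ otherwise.

Now let $K\ne\emptyset$. Admissible graphs are connected, so $M^\epsilon_{y,K}$ is a power series in $(z_a)_{a\in K}$ whose coefficients are polynomials in $x$. For the same reason, it has the following property.
\begin{itemize}
\item[(H)] The part of $M^\epsilon_{y,K}$ of degree $|I|+|K|-1+j$ in $z$ vanishes for $j<0$. For $j\geq0$ it is homogeneous of degree $|K|-1+j$ in $x$.
\end{itemize}
The part with $j=0$ is a sum over admissible spanning trees,
\[
T^\epsilon_{y,K}=\sum_{\Gamma}\ \prod_{i\in I}\xi_i^{\val(i)-1}\prod_{a\in K}z_a^{\val(a)} .
\]
It has non-negative coefficients as a polynomial in $\xi$ and $z$. Note that $y$ only selects the trees, while $x$ remains free. We need to know that all possible valencies occur.

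\begin{lemma}\label{lem:trees}
Suppose that $|I|\ge2$ and $\epsilon_iy_i>0$ for all $i\in I$, or that $I=\{i\}$ and $\epsilon_i=1$. Let $K\neq\emptyset$, and let $d_a\ge1$, $a\in K$, be integers with $\sum_{a\in K}(d_a-1)=|I|-1$. Then there is an admissible spanning tree with $\val(a)=d_a$ for all $a\in K$.
\end{lemma}

\begin{proof}
For $I=\{i\}$, take the star with centre $i$. Now let $|I|\ge2$. Divide the segment $[0,y_{I^+}]$ into consecutive intervals of lengths $y_i$, $i\in I^+$. Divide it a second time into intervals of lengths $|y_j|$, $j\in I^-$. The $|I|-2$ interior division points are distinct because $y$ is generic, so together they cut the segment into $|I|-1$ pieces.

Group the pieces into consecutive runs, with one run of $d_a-1$ pieces for each $a$ with $d_a\ge2$. Join $a$ to every $i\in I$ whose interval overlaps the run of $a$ in positive length, and let this length be the flow along the arrow. The run contains $d_a-2$ division points in its interior, so $a$ has valency $d_a$. Consecutive runs overlap a common interval, so the graph is connected. By counting arrows, it is a tree. Its flow is strictly positive and has net outflow $(y,0)$.

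Finally, attach each $a$ with $d_a=1$ as a leaf to an element of $I^+$. For a lift $\theta$ of $y$, the new arrows carry the flows $-\theta_a>0$, and the flows on the old arrows remain positive.
\end{proof}

We now put $Z=z_1+\dots+z_k$ and $z^{\lambda+1}=\prod_az_a^{\lambda_a+1}$, as well as
\[
c_\lambda=\frac{\prod_a(\lambda_a-1)!}{|\Aut\lambda|},\qquad
B=\frac1{\cS(Z)\prod_a\cS(z_a)}=\sum_{j\ge0}B_{2j},
\]
where $B_{2j}$ is homogeneous of degree $2j$. All even Taylor coefficients of $1/\cS(\sqrt{-1}\,z)=(z/2)/\sin(z/2)$ are positive, and $Z^{2j}$ contains every monomial of degree $2j$. This gives the following property.
\begin{itemize}
\item[(B)] Every monomial of degree $2j$ has a positive coefficient in $(-1)^jB_{2j}$.
\end{itemize}

\begin{proposition}\label{prop:poly}
Let $\fc$ be a chamber with sign vector $\epsilon$, and let $y\in\fc$. On $\{x_{[n]}=0\}$, the series $M^\epsilon_{y,[k]}$ is divisible by $Z$, and
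\[
P^\lambda_\fc=c_\lambda\,[z^{\lambda+1}]\ B\cdot M^\epsilon_{y,[k]}/Z .
\]
\end{proposition}

\begin{proof}
Let $x\in\fc$ be an integer point. A lift of $y$ is compatible with $(x,0)$, so Proposition~\ref{prop:corr} gives
\[
N^\epsilon_{y,[k]}=\zeta(Z)\Bigl\langle\prod_{x_i>0}\alpha_{x_i}\prod_{a=1}^k\tilde\cE_0(z_a)\prod_{x_i<0}\alpha_{x_i}\Bigr\rangle^{\!\circ}.
\]
The expectation is a power series in $z$, and the integer points of $\fc$ are Zariski dense in $\{x_{[n]}=0\}$. This proves the divisibility. The formula follows from Theorem~\ref{thm:HL}.
\end{proof}

\subsection{Wall-crossing}\label{sec:wall}
From now on, all identities are understood on $\{x_{[n]}=0\}$. Let $\fc_1,\fc_2$ be adjacent along $W_I$, with $x_I>0$ on $\fc_2$. Choose a point $y$ in the relative interior of their common facet, and nearby points $y^-\in\fc_1$ and $y^+\in\fc_2$.

\begin{lemma}\label{lem:jumpN}
For every sign vector $\epsilon$, we have
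\[
N^\epsilon_{y^+,[k]}-N^\epsilon_{y^-,[k]}=\zeta(x_IZ)\sum_{K\subset[k]}N^\epsilon_{y|_I,K}\,N^\epsilon_{y|_{I^c},K^c}.
\]
\end{lemma}

\begin{proof}
Choose lifts of $y^\pm$ with the same entries $-\eta_a$ on $[k]$, where the $\eta_a>0$ are very small and have distinct subset sums. The segment between these lifts crosses only the hyperplanes $\theta_{I\sqcup K}=\theta_I-\eta_K=0$, for $K\subset[k]$. It crosses each of them once, in the positive direction, and at distinct times. At the crossing indexed by $K$, the restrictions of $\theta$ to $I\sqcup K$ and $I^c\sqcup K^c$ are lifts of $y|_I$ and $y|_{I^c}$. Now apply Lemma~\ref{lem:jump}. The argument of $\zeta$ is $x_Iz_{K^c}-x_{I^c}z_K=x_IZ$.
\end{proof}

This yields a wall-crossing formula with two factors, in the spirit of \cite{Joh,SSZ,HKL}. After exchanging $I$ with $I^c$ and $\fc_1$ with $\fc_2$ if necessary, we may assume $|I|\le n-2$.

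\begin{proposition}\label{prop:wc}
Let $1\le|I|\le n-2$, and let $\epsilon$ be the sign vector of $\fc_2$. Then
\[
P^\lambda_{\fc_2}-P^\lambda_{\fc_1}=c_\lambda\,x_I\,[z^{\lambda+1}]\ B\,\cS(x_IZ)\sum_{\emptyset\ne K\subsetneq[k]}M^\epsilon_{y|_I,K}\,M^\epsilon_{y|_{I^c},K^c}.
\]
\end{proposition}

\begin{proof}
The term $K=[k]$ in Lemma~\ref{lem:jumpN} vanishes, as $|I^c|\ge2$. If $|I|\ge2$, the term $K=\emptyset$ vanishes too, and both chambers have sign vector $\epsilon$. The claim then follows from Proposition~\ref{prop:poly}.

Let $I=\{i\}$. Then $\epsilon_i=1$, and the sign vector $\epsilon'$ of $\fc_1$ differs from $\epsilon$ only at $i$. We have $N^\epsilon_{y^-,[k]}=0$ and $N^{\epsilon'}_{y^+,[k]}=0$. Also $N^{\epsilon'}_{y|_I,K}=0$ for $K\ne\emptyset$, because a lift is negative on $K$ and no arrow enters $K$. Applying Lemma~\ref{lem:jumpN} to $\epsilon$ and to $\epsilon'$, we obtain
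\[
N^\epsilon_{y^+,[k]}=\zeta(x_iZ)\sum_{K\subsetneq[k]}N^\epsilon_{y|_I,K}N^\epsilon_{y|_{I^c},K^c},
\qquad
N^{\epsilon'}_{y^-,[k]}=-\zeta(x_iZ)\,N^\epsilon_{y|_{I^c},[k]}.
\]
The product $\prod_j\xi_j$ changes sign when $\epsilon$ is replaced by $\epsilon'$. Hence the term $K=\emptyset$ cancels in $M^\epsilon_{y^+,[k]}-M^{\epsilon'}_{y^-,[k]}$, and we conclude as before.
\end{proof}

The next proposition is the key positivity statement.

\begin{proposition}\label{prop:pos}
In the setting of Proposition~\ref{prop:wc}, the following hold.
\begin{enumerate}
\item If $W_I$ is not a $\lambda$-wall, then $P^\lambda_{\fc_2}=P^\lambda_{\fc_1}$.
\item If $W_I$ is a $\lambda$-wall, the component of $P^\lambda_{\fc_2}-P^\lambda_{\fc_1}$ of lowest degree is $(-1)^gx_IR(\xi)$. Here $R$ is a non-zero homogeneous polynomial of degree $k-2$ in $\xi_1,\dots,\xi_n$ with non-negative coefficients. It takes a positive value at $x=y$.
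\end{enumerate}
\end{proposition}

\begin{proof}
By (H), the term indexed by $K$ in Proposition~\ref{prop:wc} has order at least $|I|+|K|-1$ in the variables $(z_a)_{a\in K}$. The monomial $z^{\lambda+1}$ has degree $\lambda_K+|K|$ in these variables. The same applies to $I^c$ and $K^c$. So the term contributes only if \eqref{eq:criterion} holds, which proves (1).

For (2), note that $z^{\lambda+1}$ has degree $(n+k-2)+2g$. By (H), the difference has no terms of degree less than $k-1$ in $x$, and its component of degree $k-1$ is $(-1)^gx_IR$ with
\[
R=c_\lambda\,[z^{\lambda+1}]\ (-1)^gB_{2g}\sum_{\emptyset\ne K\subsetneq[k]}T^\epsilon_{y|_I,K}\,T^\epsilon_{y|_{I^c},K^c}.
\]
By (B), the coefficients of $R$ are non-negative. Let $K$ satisfy \eqref{eq:criterion}. Then we can choose integers $1\le d_a\le\lambda_a+1$ with
\[
\sum_{a\in K}(d_a-1)=|I|-1,\qquad\sum_{a\in K^c}(d_a-1)=|I^c|-1 .
\]
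By Lemma~\ref{lem:trees}, the monomial $\prod_az_a^{d_a}$ occurs in $T^\epsilon_{y|_I,K}T^\epsilon_{y|_{I^c},K^c}$. The quotient of $z^{\lambda+1}$ by this monomial has degree $2g$, so it occurs in $B_{2g}$. Hence $R\ne0$.

If $|I|\ge2$, all $\xi_j$ are positive at $y$, and so is $R$. If $I=\{i\}$, only $\xi_i$ vanishes at $y$. In this case every one-element subset of $K$ also satisfies \eqref{eq:criterion}, so we may take $K=\{a\}$. Then $T^\epsilon_{y|_I,K}=z_a$, and $R$ contains a monomial which does not involve $\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
The difference is divisible by $x_I$ by Proposition~\ref{prop:wc}. By Proposition~\ref{prop:pos}, it is non-zero exactly for $\lambda$-walls. In that case $R$ does not vanish on $W_I$, so the lowest component is not divisible by $x_I^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Choose $x\in\fc$ and $x'\in\fc'$ such that the segment from $x'$ to $x$ meets the resonance hyperplanes one at a time. It stays in the common orthant and crosses exactly the hyperplanes separating $\fc'$ from $\fc$. Write each of them as $W_I$ with $x_I>0$, so that it is crossed in the positive direction. The polynomial $P^\lambda_\fc-P^\lambda_{\fc'}$ is the sum of the corresponding wall-crossings. If none of these hyperplanes is a $\lambda$-wall, the sum is zero.

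Otherwise, evaluate the components of degree $k-1$ at the end point $x$. There all $\xi_i=|x_i|$ are positive. By Proposition~\ref{prop:pos}, each separating $\lambda$-wall contributes $(-1)^g$ times a positive number, and the other hyperplanes contribute zero. Hence $P^\lambda_\fc\ne P^\lambda_{\fc'}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
By Proposition~\ref{prop:pos}, only partitions with two parts contribute to the linear term of a wall-crossing of $h^\le_{g;x}$, and for these $R$ is a constant. So this linear term is $(-1)^g\gamma\,x_I$ with $\gamma\ge0$, an expression which keeps its form when $I$ and $I^c$ and the two chambers are exchanged. We have $\gamma>0$ as soon as $W_I$ is a $\lambda$-wall for some $\lambda$ with two parts. For $|I|\le n-2$, we can take the parts $|I|-1+2g$ and $n-|I|-1$, unless $g=0$ and $|I|=1$. In the excluded case, $W_I$ is not a $\lambda$-wall for any $\lambda$.

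Now sum along a segment from $x'\in\fc'$ to $x\in\fc$ and evaluate at $x$, as in the previous proof. As the factors $\gamma$ are constants, the segment may leave the orthant. For $h^<_{g;x}$, all linear terms of wall-crossings are multiplied by $(-1)^b$.
\end{proof}

\subsection{Degrees}\label{sec:deg}
\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Let $y\in\fc$ have sign vector $\epsilon$. By (H), we can write $M^\epsilon_{y,[k]}/Z=\sum_{j\ge0}U_j$, where $U_j$ has degree $k-1+j$ in $x$ and degree $n+k-2+j$ in $z$. Since $B$ is even, Proposition~\ref{prop:poly} becomes
\[
P^\lambda_\fc=c_\lambda\sum_{j=0}^g\,[z^{\lambda+1}]\,B_{2g-2j}\,U_{2j}.
\]
Fix a point $x\in\fc$. Call a homogeneous polynomial in $z$ \emph{full} if its coefficients are non-negative and it contains every monomial of its degree which is divisible by $z_1\cdots z_k$. By (B), it suffices to show that each $U_{2j}(x)$ is full.

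We begin with $U_0$. As $n\ge3$, there is an index $i$ such that both signs occur among the other entries of $x$. Choose a point $x'$ in general position whose signs differ from those of $x$ exactly at $i$. Then $N^\epsilon_{x',[k]}=0$. Apply Lemma~\ref{lem:jumpN} along the segment from $x'$ to $x$, keeping $\epsilon$ fixed. Take the terms of lowest degree in $z$ and evaluate at $x$. Each hyperplane $W_I$ is crossed towards the side of $x$, so $U_0(x)$ is a sum of polynomials with non-negative coefficients. Let $y'$ be the point where the $i$-th coordinate vanishes. One of the terms at this crossing is $T^\epsilon_{y'|_{[n]\setminus\{i\}},[k]}$, which is full by Lemma~\ref{lem:trees}.

For the higher terms we use the commutation argument of \cite{Joh,SSZ}. Run the recursion in the proof of Proposition~\ref{prop:corr} for $\Phi_\theta$ with $m=(x,0)$, always moving the \emph{last} vertex $u$ with $m_u>0$. This uses only Lemma~\ref{lem:exchange}, so $x$ need not be integral. Each step produces a factor $\zeta(m_uz_v-m_vz_u)$ with $m_v\le0$. When only two vertices remain, this factor is $\zeta(m_uZ)$. Hence $N^\epsilon_{y,[k]}$, evaluated at $x$, is a finite sum of products
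\[
\zeta(tZ)\prod_{r=1}^{n+k-2}\zeta(\ell_r(z)),
\]
where $t>0$ and the linear forms $\ell_r$ have non-negative coefficients. We have $\zeta(tZ)/Z=t\,\cS(tZ)$, and the even Taylor coefficients of $\cS$ are positive. So for each $j$ there is a constant $\gamma>0$ such that $U_{2j}(x)-\gamma Z^{2j}U_0(x)$ has non-negative coefficients. Therefore $U_{2j}(x)$ is full.
\end{proof}

\begin{remark}
The only facts about $B$ that we used are its evenness and property (B), which $1/\cS(Z)$ shares. By \cite{OP}, this replacement gives, up to a positive constant, the connected stationary invariants $\langle x^+\mid\tau_{\lambda_1}(pt)\cdots\tau_{\lambda_k}(pt)\mid x^-\rangle$ of $\mathbb P^1$ with labelled relative points. Here $x^+$ and $x^-$ are the two profiles recorded by $x$. So Theorems~\ref{thm:walls}, \ref{thm:distinct} and~\ref{thm:degrees} also hold for these Gromov--Witten invariants, and in particular for the Hurwitz numbers with completed cycles of \cite{SSZ}.
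\end{remark}

\section{Linear relations between chamber polynomials}\label{sec:relations}
Although the chamber polynomials are distinct, they satisfy many linear relations. In this section, we fix a sign vector $\epsilon$ with $p\ge1$ positive and $q\ge1$ negative entries. We call $I\subset[n]$ \emph{mixed} if $I^+$ and $I^-$ are both non-empty. For mixed $I$, let $\Ch(I)$ be the set of chambers in $\{y\in\R^I\mid y_I=0\}$ with sign vector $\epsilon|_I$. The resonance hyperplanes meeting this open orthant correspond to the splittings $I=J\sqcup J'$ into two mixed sets.

Let $u$ be a function on $\Ch(I)$, and let $y$ be a point of the orthant lying on $W_J$ and on no other resonance hyperplane. The \emph{jump} of $u$ at $y$ is its value on the side $y_J>0$ minus its value on the side $y_J<0$. We say that $u$ satisfies the \emph{Steinmann relations} if, for each splitting, the jump depends only on the chambers of $y|_J$ and $y|_{J'}$. Each such relation equates two jumps, so it has four terms. The jumps then define a function $\partial_{J|J'}u$ on $\Ch(J)\times\Ch(J')$. We write $\St(I)$ for the space of complex-valued functions satisfying these relations. They originate in axiomatic quantum field theory; see \cite{LNO}.

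\begin{theorem}\label{thm:relations}
Let $f=\sum_{\lambda\vdash b}\gamma_\lambda h^\le_{g;x,\lambda}$ with $\gamma_\lambda\in\CC$ and $\gamma_{(1^b)}\ne0$. Its polynomials $f_\fc$, for $\fc\in\Ch([n])$, satisfy the Steinmann relations. If $g\ge p^6q$, then every linear relation between them is a linear combination of Steinmann relations, and they span a space of dimension
\[
\sum_{m\ge1}m!\,(m-1)!\,S(p,m)\,S(q,m),
\]
where $S(\cdot,\cdot)$ denotes the Stirling numbers of the second kind.
\end{theorem}

The theorem applies to $h^\le_{g;x}$, to $h^<_{g;x}$ and to the classical double Hurwitz numbers $b!\,h^\le_{g;x,(1^b)}$. More generally, it applies to the weighted Hurwitz numbers of any weight $G(z)=\exp(\sum_{r\geq1}t_rz^r/r)$ with $t_1\ne0$, for which $\gamma_\lambda=\prod_at_{\lambda_a}$.

We first describe $\St(I)$. For an ordered partition $F=(I_1,\dots,I_m)$ of $I$ into mixed sets, let $\one_F$ be the function on $\Ch(I)$ which is $1$ where $y_{I_1\cup\dots\cup I_s}>0$ for all $s<m$, and $0$ elsewhere. The next lemma is the version for one orthant of results of Liu, Norledge and Ocneanu on the whole arrangement \cite{LNO,NO}. The use of the Jacobi identity in its proof is theirs.

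\begin{lemma}\label{lem:basis}
Fix $o\in I$. The functions $\one_F$ with $o\in I_1$ form a basis of $\St(I)$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. Let $o\in I_1$ and $o\in J$. The jump of $\one_F$ across $W_J$ is zero unless $J=I_1\cup\dots\cup I_s$ for some $s$. In that case it is $\one_{(I_1,\dots,I_s)}(y|_J)\,\one_{(I_{s+1},\dots,I_m)}(y|_{J'})$. Hence $\one_F\in\St(I)$. Suppose that these functions satisfy a non-trivial linear relation. Among the partitions occurring in it, choose one whose last block $D$ is as small as possible. Then $D\ne I$, and the jump across $W_{I\setminus D}$ gives a non-trivial relation for the set $I\setminus D$. This is impossible by induction.

It remains to bound $\dim\St(I)$. Let $u\in\St(I)$, and let $I=J\sqcup J'\sqcup J''$ be a splitting into three mixed sets. Let $y$ be a point of the orthant lying on $W_J$, $W_{J'}$ and $W_{J''}$, and on no other resonance hyperplane. Denote by $\Delta_{J|J'}$ the jump of the function $\partial_{J\cup J'|J''}u(\,\cdot\,,y|_{J''})$ across $W_J$ at $y|_{J\cup J'}$. The point $y$ is surrounded by six chambers. Labelling them by the signs of the sums over $J$, $J'$ and $J''$, we find
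\[
\Delta_{J|J'}=u(+,-,-)+u(-,+,+)-u(-,+,-)-u(+,-,+).
\]
Summing cyclically gives the Jacobi identity
\begin{equation}\label{eq:jacobi}
\Delta_{J|J'}+\Delta_{J'|J''}+\Delta_{J''|J}=0.
\end{equation}
Multiplying $y|_{J''}$ by a large constant does not change $\Delta_{J|J'}$. After this rescaling, the signs of all subset sums of $y|_{J'\cup J''}$ and of $y|_{J''\cup J}$ are determined by the chambers of $y|_J$, $y|_{J'}$ and $y|_{J''}$. By \eqref{eq:jacobi}, these three chambers therefore determine $\Delta_{J|J'}$. In other words, the jumps of $u$ satisfy the Steinmann relations in each of their two arguments.

Choose a chamber $\fc_D\in\Ch(D)$ for each mixed $D\subset I$. We obtain a linear map
\[
\St(I)\longrightarrow\CC\oplus\bigoplus_D\St(I\setminus D),\qquad
u\longmapsto\Bigl(u(\fc_I),\ \bigl(\partial_{I\setminus D|D}u(\,\cdot\,,\fc_D)\bigr)_D\Bigr),
\]
where $D$ runs over the mixed sets with $o\notin D$ and $I\setminus D$ mixed. Let $u$ lie in its kernel. We show by induction on $|D|$ that $\partial_{I\setminus D|D}u=0$. Put $J=I\setminus D$, and let $D=J'\sqcup J''$ be any splitting into mixed sets. Then $\Delta_{J|J'}=\Delta_{J''|J}=0$ by induction, so $\Delta_{J'|J''}=0$ by \eqref{eq:jacobi}. Thus $\partial_{I\setminus D|D}u$ is constant in its second argument, and hence zero. So $u$ has no jumps, and $u=0$.

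It follows that $\dim\St(I)\le1+\sum_D\dim\St(I\setminus D)$. By induction, the right-hand side is the number of partitions $F$ with $o\in I_1$, sorted by their last block.
\end{proof}

We also need an independence statement for powers of bilinear forms. For $S\subset[p]$, put $\ell_S=\mu_S-\mu_{[p]\setminus S}$. For $\sigma\subset[p]\times[q]$, define the \emph{columns} $\sigma_j=\{i\mid(i,j)\in\sigma\}$ and the form
\[
Q_\sigma(\mu,\nu)=\sum_{j=1}^q\ell_{\sigma_j}(\mu)\,\nu_j .
\]
Note that $Q_{\sigma^c}=-Q_\sigma$. We call $\sigma$ \emph{nested} if its columns are totally ordered by inclusion.

\begin{lemma}\label{lem:powers}
Let $r\ge2p^6q$. Let $a_\sigma\in\CC$ vanish unless $\sigma$ is nested, and satisfy $a_{\sigma^c}=(-1)^ra_\sigma$. If $\sum_\sigma a_\sigma Q_\sigma^r=0$, then all $a_\sigma$ vanish.
\end{lemma}

\begin{proof}
Put $L_\tau=(\ell_{\tau_1},\dots,\ell_{\tau_q})$. Comparing coefficients in $\nu$, we see that
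\begin{equation}\label{eq:interp}
\sum_\tau a_\tau\,\Psi(L_\tau)=0
\end{equation}
for every monomial $\Psi$ of degree $r$ in $q$ variables.

First let $\sigma$ be nested, with two columns which are neither equal nor complementary. Renumber $[p]$ so that all its columns are initial segments. Substitute $\mu_1=s+s'+1$ and $\mu_i=s+i$ for $i\ge2$, where $s,s'$ are indeterminates. By linearity, \eqref{eq:interp} holds for all homogeneous $\Psi$ of degree $r$ over $\CC(s,s')$. Each $\ell_S$ now has degree one, and its coefficient of $s'$ is $\pm1$. Knowing $\ell_S$ is the same as knowing whether $1\in S$, the size of $S$ and the sum of $S$. Hence $\ell_S$ takes at most $p^3$ values up to sign, and there are at most $2p^6$ ratios $\ell_S/\ell_{S'}$.

An initial segment is determined by its size and its sum. So $\ell_S=\pm\ell_{\sigma_j}$ only if $S$ is $\sigma_j$ or its complement, respectively. In particular, $L_\sigma$ has two entries which are non-proportional, hence coprime. By unique factorisation, $L_\tau$ is proportional to $L_\sigma$ over $\CC(s,s')$ only if $L_\tau=\pm L_\sigma$, that is, only if $\tau\in\{\sigma,\sigma^c\}$. Consider
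\[
\Psi(Y)=Y_1^{r'}\prod_{j=2}^q\ \prod_{\rho}\,(Y_j-\rho Y_1),
\]
where $\rho$ runs over the ratios $\ell_S/\ell_{S'}$ different from $\ell_{\sigma_j}/\ell_{\sigma_1}$, and $r'\ge0$ is chosen to make the degree $r$. Then $\Psi(L_\tau)\ne0$ exactly for $\tau\in\{\sigma,\sigma^c\}$. Now \eqref{eq:interp} reads $2a_\sigma\Psi(L_\sigma)=0$, so $a_\sigma=0$.

In the remaining terms, any two columns are equal or complementary. For these we have $Q_\sigma=\pm\ell(\mu)\ell'(\nu)$, where the linear forms $\ell,\ell'$ have coefficients $\pm1$ and first coefficient $1$. The pair $(\ell,\ell')$ determines $\{\sigma,\sigma^c\}$. The powers $\ell^r$ are linearly independent, because their coefficients at the monomials $\mu_1^{r-|A|}\prod_{i\in A}\mu_i$, $A\subset\{2,\dots,p\}$, form the character table of $\{\pm1\}^{p-1}$ up to non-zero factors. The same holds for the powers of $\ell'$, and hence for the products. So the remaining $a_\sigma$ vanish too.
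\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
The right-hand side of Proposition~\ref{prop:wc} depends on $y$ only through the chambers of $y|_I$ and $y|_{I^c}$. So the $f_\fc$ satisfy the Steinmann relations.

Conversely, let $g\ge p^6q$ and $\sum_\fc a_\fc f_\fc=0$. By Theorem~\ref{thm:degrees}, the components of degree $4g-3+n$ of the polynomials $P^{(1^b)}_\fc$ satisfy the same relation. We compute these components. Write $x=(\mu,-\nu)$ and $d=\sum_i\mu_i=\sum_j\nu_j$. The operator $\cP_1$ is the cut-and-join operator, and $e^{t\cP_1}\alpha_{-m}e^{-t\cP_1}=\cE_{-m}(mt)$; see \cite[Section 2]{HKL}. At an integer point of a chamber, the connected and disconnected expectations agree. Hence Theorem~\ref{thm:HL} and Proposition~\ref{prop:corr} give
\[
P^{(1^b)}_\fc=\frac{[t^b]}{\prod\mu_i\prod\nu_j}\Bigl\langle\prod_i\alpha_{\mu_i}\prod_j\cE_{-\nu_j}(\nu_jt)\Bigr\rangle
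=\frac{[t^b]}{\prod\mu_i\prod\nu_j}\,\frac{\Phi_y(V)}{\zeta(dt)} .
\]
Here $y\in\fc$ and $V=[p]\sqcup[q]$. We have $\kappa_{ij}=t\mu_i\nu_j$ for $(i,j)\in[p]\times[q]$, and $\kappa$ vanishes on all other arrows.

For $\Gamma\subset[p]\times[q]$, let $\one_\Gamma(\fc)\in\{0,1\}$ record whether $\Gamma$ is $y$-admissible. Expanding the products in $\Phi_y(V)$, we get
\[
\Phi_y(V)=\sum_\sigma w_\sigma(\fc)\,e^{tQ_\sigma/2},\qquad
w_\sigma=\sum_{\Gamma\supset\sigma}(-1)^{|\Gamma\setminus\sigma|}\one_\Gamma,\qquad
\one_\Gamma=\sum_{\sigma\supset\Gamma}w_\sigma .
\]
With $r=b+1$, the component of $P^{(1^b)}_\fc$ of degree $4g-3+n$ is therefore
\[
\frac1{2^r\,r!\,d\prod\mu_i\prod\nu_j}\sum_\sigma w_\sigma(\fc)\,Q_\sigma^r .
\]
Put $a_\sigma=\sum_\fc a_\fc w_\sigma(\fc)$. Then $\sum_\sigma a_\sigma Q_\sigma^r$ vanishes whenever $\sum\mu_i=\sum\nu_j$. As it is homogeneous in $\nu$, it vanishes identically.

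We check the hypotheses of Lemma~\ref{lem:powers}. For any $V$ with $|V|\ge2$ and any $\kappa$, the sum $\Phi_\theta(V)$ is zero when $\theta$ is negative at the first vertex. Start from such a chamber and use Lemma~\ref{lem:jump} and induction on $|V|$. We find that $\Phi_\theta(V)$ is an integer combination of the series $\exp(\frac12\sum_{u\prec v}\kappa_{uv})$, where $\prec$ runs over the total orders of $V$. We also find that it is multiplied by $(-1)^{|V|-1}$ under $\kappa\mapsto-\kappa$. Apply this with independent variables $\kappa_{ij}$, $(i,j)\in[p]\times[q]$, and with $\kappa=0$ on the other arrows. It shows that $w_\sigma=0$ unless $\sigma$ is nested, and that $w_{\sigma^c}=(-1)^{n-1}w_\sigma$. Finally, $r=2g+n-1$ has the parity of $n-1$, and $r\ge2p^6q$.

Thus all $a_\sigma$ vanish, and so $\sum_\fc a_\fc\one_\Gamma(\fc)=0$ for every $\Gamma$. Given $F=(I_1,\dots,I_m)$, let $\Gamma$ consist of all arrows from $I_s^+$ to $I_{s'}^-$ with $s\le s'$. Then $\one_\Gamma=\one_F$. Indeed, no arrow enters $I_1\cup\dots\cup I_s$, so the partial sums are positive if $\Gamma$ is admissible. If they are positive, we obtain a flow by meeting the demands of $I_1^-,I_2^-,\dots$ in turn.

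By Lemma~\ref{lem:basis}, the vector $(a_\fc)$ therefore annihilates $\St([n])$, which means that it is a combination of Steinmann relations. It follows that the span of the $f_\fc$ has dimension $\dim\St([n])$. There are $m!^2S(p,m)S(q,m)$ ordered partitions of $[n]$ into $m$ mixed sets, and a fraction $1/m$ of them have $o\in I_1$. This completes the proof.
\end{proof}

\begin{remark}
We do not expect the bound $p^6q$ to be sharp, but some bound is necessary. The $f_\fc$ lie in a space of dimension $\binom{4g+2n-4}{n-1}$. For $p=q$, the dimension in Theorem~\ref{thm:relations} is at least $p!\,(p-1)!$. So for large $p=q$, the conclusion requires $g$ to be at least a constant multiple of $p^2$.
\end{remark}

\end{document}
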